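\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathfrak F}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\bp}{\bar p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Splitting theorems in $W^{m,p}$ for quasi-linear\\ elliptic systems of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Gromoll--Meyer splitting theorem for multiple integrals on $W^{m,p}(\Omega,\R^N)$, $\Omega\subset\R^n$, $1<p<\infty$, with no regularity assumption on the critical point. For $p=2$ our growth condition is weaker than that of Lu's splitting theorem, and for $p\ge2$ its diagonal exponents are optimal. Under Lu's own hypothesis, which is formulated for all $p\ge 2$, we show that splitting always holds if and only if $p=2$ or $n=1$. For $p>2$ we recover it at classical solutions and for a class of first order integrands with bounded data. We also sharpen Lu's abstract theorem and remove the smoothness assumption from his Marino--Prodi type result.
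\end{abstract}

\tableofcontents

\section{Introduction}

In the Morse theory of Palais and Smale, the basic local tool is the splitting theorem of Gromoll and Meyer \cite{GM}. Near a critical point it turns a $C^2$ functional on a Hilbert space into a nondegenerate quadratic form plus a function of finitely many variables. It does not apply to the integrals
\begin{equation}\label{e:F}
\FF(u)=\int_\Omega F(x,u,\dots,D^mu)\,dx,\qquad u\in V\subset W^{m,p}(\Omega,\R^N).
\end{equation}
For $p=2$ these are in general not $C^2$, for $p>2$ the second variation is not Fredholm, and for $p<2$ it is not defined on the whole space.

Lu \cite[Theorem 2.2]{Lu17} overcame the first difficulty; see also \cite{Lu19,Lu21}. His splitting theorem applies to \eqref{e:F} without any regularity of the critical point. His growth hypothesis, due to Skrypnik when $N=1$, makes sense for all $p\ge2$, but the theorem covers only $p=2$. For $p\ne2$ the theory has been developed without a normal form. There is Uhlenbeck's approach \cite{Uh}, and for second order problems of $p$-area or $p$-Laplace type there are computations of critical groups \cite{CV,CCV,CDS} and constructions of Morse homology \cite{AS,ACS25,ACS26}. These applications use regularity of solutions. The closest work to ours that avoids regularity is \cite{CDV}, which estimates critical groups for one second order equation with $p$ in a left neighborhood of $2$. Our aim is to find out when the splitting theorem itself holds in $W^{m,p}$.

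We fix some notation. Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $1<p<\infty$, $\bp=\min\{p,2\}$, and $V$ is a closed subspace of $W^{m,p}=W^{m,p}(\Omega,\R^N)$. We write $\xi=(\xi_\alpha)_{|\alpha|\le m}$ with $\xi_\alpha\in\R^N$, $\xi^m=(\xi_\alpha)_{|\alpha|=m}$ and $Ju=(D^\alpha u)_{|\alpha|\le m}$. The derivatives of $F$ in $\xi$ are $F_\alpha$ and $F_{\alpha\beta}$. For $s>1$ define the Sobolev exponent $s_\gamma$ by $1/s_\gamma=1/s-(m-|\gamma|)/n$ if this number is positive. Put $s_\gamma=\infty$ if it is negative, and let $s_\gamma$ be any fixed finite number above $\max\{s,2\}$ if it is zero. Let $\xi_\circ$ consist of the $\xi_\gamma$ with $p_\gamma=\infty$, and set
\[
\Lambda(\xi)=1+|\xi^m|,\qquad \Xi(\xi)=1+\sum_{p_\gamma<\infty}|\xi_\gamma|^{p_\gamma}.
\]
We always assume that $F$ is measurable in $x$ and $C^2$ in $\xi$, that $F(\cdot,0)\in L^1$, and that
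\begin{gather}
|F_\alpha|\le\mathfrak g\,\bigl(h_\alpha(x)+\Xi^{1-1/p_\alpha}\bigr),\qquad h_\alpha\in L^{p_\alpha'},\label{e:first}\\
\mathfrak g^{-1}\Lambda^{p-2}|\eta|^2\le\sum_{|\alpha|=|\beta|=m}F_{\alpha\beta}\eta_\beta\cdot\eta_\alpha\le\mathfrak g\,\bigl(\Lambda^{p-2}+\Xi^{1-2/p}\bigr)|\eta|^2 .\label{e:ell}
\end{gather}
Here $\mathfrak g$ is a positive nondecreasing function of $|\xi_\circ|$. By \eqref{e:first}, $\FF$ is $C^1$. The two hypotheses below concern the remaining second derivatives, those with $|\alpha|+|\beta|<2m$.

\medskip\noindent\textsf{Hypothesis} $\FF_p$ ($p\ge2$). $|F_{\alpha\beta}|\le\mathfrak g\,\Xi^{p_{\alpha\beta}}$, where $0<p_{\alpha\beta}\le1-1/p_\alpha-1/p_\beta$, and the last inequality is strict when $p_\alpha$ and $p_\beta$ are both finite.

\medskip\noindent\textsf{Hypothesis} $\mathfrak S_p$ ($p>1$). $|F_{\alpha\beta}|\le\mathfrak g\,\omega_\alpha\omega_\beta$, where $\omega_\alpha=\Lambda^{(p-2)/2}$ for $|\alpha|=m$ and $\omega_\alpha=\Xi^{1/2-1/\bp_\alpha}$ for $|\alpha|<m$. If $|\alpha|<m$ and $\bp_\alpha\le2$, we put $\omega_\alpha=0$ instead.

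\medskip
Hypothesis $\FF_p$ is Lu's Hypothesis $\FF_{p,N}$ in a slightly weaker form. He assumes $F_\alpha(\cdot,0)\in L^{p_\alpha'}$, from which \eqref{e:first} follows by integration. Our counterexamples satisfy his conditions literally. If $p=2$ or $n=1$, then $\FF_p$ implies $\mathfrak S_p$. (For $n=1$, note that $\Xi\asymp\Lambda^p$ and $\bp_\alpha=\infty$ for $|\alpha|<m$.) For $p=2$, Hypothesis $\mathfrak S_2$ also admits the critical Sobolev growth that $\FF_2$ excludes. The convention $\omega_\alpha=0$ is needed only when $p\le 2n/(n+2)$, and it makes $F$ affine in the corresponding variables.

\begin{definition}\label{d:split}
Let $u_0$ be a critical point of a $C^1$ functional $f$ on a Banach space $Z\oplus X^+\oplus X^-$, the summands being closed. We say that $f$ \emph{splits} at $u_0$ if the following hold.
\begin{itemize}
\item[(i)] For each small $z\in Z$ there is a unique small $\varphi(z)\in X^+\oplus X^-$ such that $f'(u_0+z+\varphi(z))$ vanishes on $X^+\oplus X^-$. The map $\varphi$ is continuous, and $f^\circ(z):=f(u_0+z+\varphi(z))$ is $C^1$ with $Df^\circ(z)=f'(u_0+z+\varphi(z))|_Z$.
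\item[(ii)] There is a homeomorphism $\Phi(z,u^++u^-)=u_0+z+\varphi(z)+\phi_z(u^++u^-)$ from a neighborhood of $0$ onto a neighborhood of $u_0$, where $\phi_z$ has values in $X^+\oplus X^-$ and $\phi_z(0)=0$, such that
\[
f\circ\Phi(z,u^++u^-)=\|u^+\|^2-\|u^-\|^2+f^\circ(z).
\]
\end{itemize}
\end{definition}

Our main result, Theorem~\ref{t:main}, says that under $\mathfrak S_p$ the functional $\FF$ splits at every critical point, for all $p,m,n,N$ and $V$. One would like the same under $\FF_p$ for all $p\ge 2$. Theorem~\ref{t:counter} disproves this for every $p>2$ and $n\ge2$, even at a strict minimizer with positive definite second variation. Theorem~\ref{t:data} describes what survives under $\FF_p$. These results form Part II. Part I contains the abstract tool, and a sharper form of Lu's theorem on Hilbert spaces.

\part{Abstract theories}

\section{Local Morse theory on reflexive Banach spaces}

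\subsection{Statements of main results}

\begin{theorem}\label{t:abs}
Let $f$ be $C^1$ on a ball $U$ around the critical point $0$ in a reflexive Banach space $Z\oplus X^+\oplus X^-$. Let $\kappa:(0,\infty)\to(0,\infty)$ be nondecreasing. Assume the following for $u,u+h\in U$, $h\neq0$.
\begin{itemize}
\item[\rm(S$_-$)] $\langle f'(u+h)-f'(u),h\rangle\le-\kappa(\|h\|)$ if $h\in X^-$.
\item[\rm(S$_+$)] $\langle f'(u+h)-f'(u),h\rangle\ge\kappa(\|h\|)$ if $h\in X^+$ and $f'(u)|_{X^+}=0$. Moreover, $f$ is weakly sequentially lower semicontinuous on every set $U\cap(u+X^+)$.
\end{itemize}
Then $f$ splits at $0$. In addition:
\begin{itemize}
\item[\rm(a)] If the inequality in {\rm(S$_+$)} holds for all $u\in U$, the semicontinuity is automatic, and one can arrange that $\phi_z(u^++u^-)\in X^-$ if and only if $u^+=0$.
\item[\rm(b)] If $f'$ is Lipschitz and $\kappa(s)=as^2$, then $\varphi$ and $Df^\circ$ are Lipschitz and $\Phi$ is bi-Lipschitz.
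\end{itemize}
\end{theorem}

The next hypothesis is \cite[Hypothesis 1.1]{Lu17} without its condition (D1).

\begin{hypothesis}\label{h:H}
$X$ is a dense subspace of a Hilbert space $H$, and $\LL$ is $C^1$ near the critical point $0\in H$. At each $x\in X$ near $0$, the gradient $\nabla\LL$ has a self-adjoint G\^ateaux derivative $B(x)=P(x)+Q(x)$, with $P(x)\ge C_0>0$ and $Q(x)$ compact. As $x\in X$ tends to $0$ in $H$, $P(x)\to P(0)$ strongly and $Q(x)\to Q(0)$ in norm.
\end{hypothesis}

Let $H^0$ and $H^\pm$ be the null, positive and negative spectral subspaces of $B(0)$. Both $H^0$ and $H^-$ have finite dimension.

\begin{theorem}\label{t:H}
Under Hypothesis~\ref{h:H}, $\LL$ splits at $0$ with $Z=H^0$ and $X^\pm=H^\pm$, and the conclusions of {\rm(a)} and {\rm(b)} in Theorem~\ref{t:abs} hold. If $X=H$ and $B$ is strongly continuous near $0$, then $\varphi$ is $C^1$ and $\LL^\circ$ is $C^2$.
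\end{theorem}

Lu's theorem \cite[Theorem 2.2]{Lu17} requires $X=H$ and gives a homeomorphism $\Phi$, not a bi-Lipschitz one. His Marino--Prodi type result \cite[Theorem 2.6]{Lu17} assumes a hypothesis that makes $B$ strongly continuous, and assumes in addition that $\varphi\in C^1$ and $\LL^\circ\in C^2$. By Theorem~\ref{t:H}, this additional assumption can be deleted.

\medskip\noindent{\bf Strategy of the proofs.} We remove $X^+$ and $X^-$ one after the other, by two applications of a single lemma. Its ingredients are known: the reduction by minimization of Castro and Lazer \cite{CL}, and the radial change of variables of Duc, Hung and Khai \cite{DHK}, which Lu also uses. What matters later is that the inequality in (S$_+$) is needed only at solutions of the reduced equation.

\subsection{A lemma}

\begin{lemma}\label{l:one}
Let $f$ be $C^1$ near the critical point $0$ in a reflexive space $Y\oplus E$, and let {\rm(S$_+$)} hold with $X^+=E$. Then for small $y\in Y$ the equation $f'(y+v)|_E=0$ has a unique small solution $v=\psi(y)\in E$. It minimizes $f(y+\cdot)$ on a fixed ball and is continuous in $y$. The function $g(y)=f(y+\psi(y))$ is $C^1$, with $g'(y)=f'(y+\psi(y))|_Y$. There is a local homeomorphism $(y,e)\mapsto y+\psi(y)+R_y(e)$ at $0$, with $R_y(e)$ a positive multiple of $e$, under which $f$ becomes $g(y)+\|e\|^2$.

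If $f'$ is Lipschitz and $\kappa(s)=as^2$, then $\psi$ and $g'$ are Lipschitz and the homeomorphism is bi-Lipschitz.
\end{lemma}

\begin{proof}
{\bf Step 1.} Choose $\rho>0$ such that the ball of radius $3\rho$ lies in $U$ and $\|f'\|\le M$ on it. Put $K(s)=\frac12\kappa(s/2)$. Integrating (S$_+$) along a segment gives
\begin{equation}\label{e:K}
f(u+h)-f(u)\ge K(\|h\|)\qquad\text{if }f'(u)|_E=0,\ \ 0\ne h\in E.
\end{equation}
Let $\|y\|<\rho$ and $2M\|y\|<K(\rho)$. By \eqref{e:K} at $u=0$, we have $f(y+v)>f(y)$ for $v\in E$ with $\|v\|=\rho$. So the minimum of $f(y+\cdot)$ on the closed $\rho$-ball of $E$ is attained at an interior point $\psi(y)$. By (S$_+$) it is the only solution in that ball. If $\psi(y')\neq\psi(y)$, then \eqref{e:K} and minimality give
\[
K(\|\psi(y')-\psi(y)\|)\le f(y+\psi(y'))-f(y+\psi(y))\le2M\|y-y'\|.
\]
Hence $\psi$ is continuous. The assertions on $g$ follow from
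\[
f(y'+\psi(y'))-f(y+\psi(y'))\le g(y')-g(y)\le f(y'+\psi(y))-f(y+\psi(y)).
\]

\noindent{\bf Step 2.} For $h\in E$, $\|h\|\le\rho$, put $\Delta(y,h)=f(y+\psi(y)+h)-g(y)$ and $\lambda=\sqrt\Delta$. For a unit vector $e$, the function $t\mapsto\Delta(y,te)$ increases strictly on $[0,\rho]$, from $0$ to at least $K(\rho)$. Therefore
\[
\Theta(y,h)=\bigl(y,\ \lambda(y,h)\,h/\|h\|\bigr),\qquad\Theta(y,0)=(y,0),
\]
is a continuous bijection from the open set $\{\Delta<K(\rho)\}$ onto $\{(y,e):\|e\|^2<K(\rho)\}$. The inverse is continuous at $e=0$ by \eqref{e:K}. It is continuous at $e\ne0$, because $\|h\|$ is the unique root, in the compact interval $[0,\rho]$, of an equation depending continuously on $(y,e)$. Define $R$ by $\Theta^{-1}(y,e)=(y,R_y(e))$.

\smallskip\noindent{\bf Step 3.} Let $f'$ be Lipschitz and $\kappa(s)=as^2$. With $h=\psi(y')-\psi(y)$,
\[
a\|h\|^2\le\langle f'(y+\psi(y'))-f'(y'+\psi(y')),h\rangle\le C\|y-y'\|\,\|h\|.
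\]
So $\psi$ and $g'$ are Lipschitz. Since $\Delta(y,h)=\int_0^1\langle f'(y+\psi(y)+th),h\rangle\,dt$, we have
\[
\Delta\asymp\|h\|^2,\quad\|D_h\Delta\|\le C\|h\|,\quad|\Delta(y,h)-\Delta(y',h)|\le C\|h\|\|y-y'\|,\quad\partial_t\Delta(y,te)\ge at.
\]
Thus $\lambda$ is Lipschitz, $\lambda\asymp\|h\|$, and $\partial_t\lambda(y,te)\ge c>0$.

Take $h=te$ and $h'=t'e'$ with unit vectors $e,e'$ and $t\le t'$. Put $\lambda=\lambda(y,h)$, $\lambda'=\lambda(y',h')$ and $D=\|\lambda e-\lambda'e'\|$. Then $D\le|\lambda-\lambda'|+Ct\|e-e'\|$ and $t\|e-e'\|\le2\|h-h'\|$, so $\Theta$ is Lipschitz. Conversely, $|\lambda-\lambda'|\le D$ and $\lambda\|e-e'\|\le2D$. Hence $t\|e-e'\|\le CD$, and
\[
c(t'-t)\le\lambda'-\lambda(y',te')\le D+C(\|y-y'\|+t\|e-e'\|).
\]
So $\Theta^{-1}$ is Lipschitz.
\end{proof}

\subsection{Proof of Theorem~\ref{t:abs}}

Apply Lemma~\ref{l:one} with $Y=Z\oplus X^-$ and $E=X^+$. For small $y\in Y$ and $0\ne h\in X^-$, minimality and (S$_-$) give
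\[
g(y+h)\le f(y+h+\psi(y))\le g(y)+\langle g'(y),h\rangle-K(\|h\|).
\]
Exchanging $y$ and $y+h$ and adding, we get $\langle g'(y+h)-g'(y),h\rangle\le-2K(\|h\|)$. In particular $-g$ is convex along $X^-$. So Lemma~\ref{l:one} applies to $-g$ with $E=X^-$, and yields maps $\chi(z)$ and $R'_z$. Put
\[
\varphi(z)=\chi(z)+\psi(z+\chi(z)),\qquad y=z+\chi(z)+R'_z(u^-),\qquad\Phi(z,u^++u^-)=y+\psi(y)+R_y(u^+).
\]
The properties in Definition~\ref{d:split}, and (b), follow from the two applications of the lemma.

The $X^-$-component of $\phi_z(u^++u^-)$ is $R'_z(u^-)$, which vanishes exactly when $u^-=0$. In case (a), $f$ is convex along $X^+$, and the hypotheses also hold for $-f$ with $X^+$ and $X^-$ exchanged. Applying the construction to $-f$ proves (a). \qed

\subsection{Proof of Theorem~\ref{t:H}}

{\bf Step 1.} By the uniform boundedness principle, $B$ is bounded along every sequence in $X$ tending to $0$. Hence it is bounded near $0$. We claim that, for some $a>0$ and all small $x\in X$,
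\begin{equation}\label{e:pm}
\pm(B(x)h,h)\ge a\|h\|^2\qquad\forall h\in H^\pm
\end{equation}
(compare \cite[\S2.2]{Lu17}). On $H^-$ this follows from strong convergence and $\dim H^-<\infty$. For $H^+$, let $x_k\to0$ and let $h_k\in H^+$ be unit vectors with $h_k\rightharpoonup h$. With $e_k=h_k-h$,
\[
(B(x_k)h_k,h_k)=(B(0)h,h)+(P(x_k)e_k,e_k)+o(1)\ge c(\|h\|^2+\|e_k\|^2)+o(1)=c+o(1),
\]
where $c>0$ does not depend on the sequences. This proves the claim.

Given small $u,h\in H$ and any $w\in H$, choose $u_k\to u$ and $h_k\to h$ with $u_k,h_k\in X$. The mean value theorem gives points $x_k\in X$ on the segments $[u_k,u_k+h_k]$ with
\[
(\nabla\LL(u+h)-\nabla\LL(u),w)=\lim_k(B(x_k)h_k,w)=\lim_k(B(x_k)h,w).
\]
So $\nabla\LL$ is Lipschitz. Taking $w=h\in H^\pm$ and using \eqref{e:pm}, we see that Theorem~\ref{t:abs} applies, with (a) and (b).

\smallskip\noindent{\bf Step 2.} Let $X=H$ and let $B$ be strongly continuous. Denote by $\Pi$ the projection onto $Y=H^+\oplus H^-$. If $B'$ is $B(x)$, or an average of such operators, then \eqref{e:pm} gives $(B'y,y^+-y^-)\ge a\|y\|^2$ on $Y$. So the self-adjoint operator $\Pi B'|_Y$ has an inverse of norm at most $1/a$.

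Put $u=z+\varphi(z)$. For $h\in H^0$ let $T(z)h$ be the unique element of $h+Y$ with $\Pi B(u)T(z)h=0$. Let $u'=z+h+\varphi(z+h)$ and $\bar B=\int_0^1B(u+t(u'-u))\,dt$. Then $\Pi\bar B(u'-u)=0$ and $u'-u-T(z)h\in Y$, and
\[
\Pi\bar B\,(u'-u-T(z)h)=\Pi(B(u)-\bar B)T(z)h=o(\|h\|).
\]
The last equality holds because strong convergence is uniform on the unit ball of the finite dimensional space $T(z)H^0$. Hence $z\mapsto z+\varphi(z)$ has derivative $T(z)$. Similarly, with $z'=z+h$,
\[
\Pi B(u')(T(z')-T(z))=\Pi(B(u)-B(u'))T(z)\to0,
\]
so $T$ is continuous. Finally,
\[
\nabla\LL^\circ(z+h)-\nabla\LL^\circ(z)=(I-\Pi)\bar B(u'-u)=(I-\Pi)B(u)T(z)h+o(\|h\|),
\]
and $z\mapsto B(u)T(z)$ is continuous. Thus $\LL^\circ$ is $C^2$. \qed

\part{Applications to quasi-linear elliptic systems}

\section{Splitting theorems for the functional $\FF$}

\subsection{Statements of main results}

Let $u_0\in V$ be a critical point of $\FF$. Put
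\[
a(\xi;v)=\sum_{|\alpha|=|\beta|=m}F_{\alpha\beta}(x,\xi)D^\beta v\cdot D^\alpha v,\qquad
b(\xi;v)=\sum_{|\alpha|+|\beta|<2m}F_{\alpha\beta}(x,\xi)D^\beta v\cdot D^\alpha v,
\]
and $\bar b(\xi;v)=\sum_{|\alpha|+|\beta|<2m}|F_{\alpha\beta}(x,\xi)||D^\alpha v||D^\beta v|$. The second variation is $q(v)=\int_\Omega(a+b)(Ju_0;v)$. Let $\HH$ be the space of those $v$ in the $W^{m,\bp}$-closure of $V$ for which
\[
\|v\|_\HH^2:=\int_\Omega a(Ju_0;v)+\|v\|_{m-1,\bp}^2<\infty .
\]
It contains $V\cap W^{m,2}$. The \emph{Morse index} $\mu$ is the supremum of the dimensions of subspaces of $V\cap W^{m,2}$ on which $q$ is negative definite. The \emph{large Morse index} $\mu^*$ is the supremum of the dimensions of subspaces of $\HH$ on which $q$ is defined and $q\le0$. Weighted spaces and indices of this kind go back to \cite{Uh,CV,CDV}.

\begin{theorem}[Splitting Theorem]\label{t:main}
Let $1<p<\infty$ and let Hypothesis $\mathfrak S_p$ hold. Then $\mu\le\mu^*<\infty$ at every critical point $u_0$, and $\FF$ splits at $u_0$ with respect to a decomposition $V=Z\oplus X^+\oplus X^-$ with
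\[
\dim X^-=\mu,\qquad\dim Z=\mu^*-\mu .
\]
The conclusion of Theorem~\ref{t:abs}{\rm(a)} also holds.
\end{theorem}

If $V\cap W^{m,2}$ is dense in $\HH$, then $\mu^*-\mu$ is the nullity of $q$ on $\HH$. This is the case when $p=2$ or $u_0\in W^{m,\infty}$. If $\mu=\mu^*$, the theorem is a Morse lemma:
\[
\FF\circ\Phi(u^++u^-)=\FF(u_0)+\|u^+\|_{m,p}^2-\|u^-\|_{m,p}^2 .
\]

\begin{theorem}\label{t:counter}
Let $p>2$, $n\ge2$ and $V=W^{m,p}_0$, with $m$, $N$ and $\Omega$ arbitrary. There are an $F$ satisfying Hypothesis $\FF_p$ and a strict global minimizer $u_0$ of $\FF$ with the following properties.
\begin{itemize}
\item[\rm(i)] $q$ is positive definite on $\HH$, so that $\mu=\mu^*=0$.
\item[\rm(ii)] For no integer $d$ and normed space $E$ is there a local homeomorphism $\Phi:(\R^d\times E,0)\to(V,u_0)$ with $\FF\circ\Phi(z,e)=g(z)+\|e\|^2$ for some function $g$.
\end{itemize}
\end{theorem}

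The two theorems together give the following.

\begin{corollary}
Fix $p\ge2$, $m$, $N$, $\Omega\subset\R^n$ and $V=W_0^{m,p}$. Hypothesis $\FF_p$ guarantees a splitting with $\dim(Z\oplus X^-)<\infty$ at every critical point if and only if $p=2$ or $n=1$.
\end{corollary}

The example in Theorem~\ref{t:counter} has unbounded data $F_\alpha(\cdot,0)$, as $\FF_p$ permits. The last theorem deals with better data.

\begin{theorem}\label{t:data}
Let $p>2$, $V=W_0^{m,p}$, and let Hypothesis $\FF_p$ hold. Suppose that one of the following is true.
\begin{itemize}
\item[\rm(a)] $m=1$, all $F_\alpha(\cdot,0)$ are bounded, and $p>n$ or $N=1$.
\item[\rm(b)] $\partial\Omega$ is smooth, $F$ is smooth on $\overline\Omega\times\{\xi\}$, and $u_0\in C^{m,\sigma}(\overline\Omega)$ for some $\sigma\in(0,1)$.
\end{itemize}
Then $\FF$ splits at $u_0$ with $\dim X^-=\mu<\infty$ and $\dim Z<\infty$. If $u_0\in W^{m,\infty}$, then $\dim Z$ can be taken to be the nullity of $q$ on $W_0^{m,2}$.

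On the other hand, if $m=1$ and $2<p<n\le N$, this conclusion can fail even though all $F_\alpha(\cdot,0)$ are bounded.
\end{theorem}

The positive statements are proved in this section, and the negative ones in Section~\ref{s:counter}.

\subsection{Lemmas}

We assume $\mathfrak S_p$ or $\FF_p$, and write $\tO=\Omega\times(0,1)$ with points $(x,t)$. For $u,h\in V$ put
\[
\rho(u,h)^2=\int_{\tO}\Lambda(J(u+th))^{p-2}|D^mh|^2+\|h\|_{m-1,\bp}^2 .
\]
Recall that $\int_0^1(1+|\eta+t\zeta|)^{p-2}dt\asymp(1+|\eta|+|\zeta|)^{p-2}$ for every $p>1$. Together with H\"older's inequality, this gives, for $u,h$ in a bounded set,
\begin{equation}\label{e:rho}
c\bigl(\|h\|_{m,\bp}^2+\|h\|_{m,p}^{\max\{p,2\}}\bigr)\le\rho(u,h)^2<\infty,\qquad
\int_\Omega\Lambda(Ju)^{p-2}|D^mh|^2\le C\rho(u,h)^2\ \text{ if }p\ge2.
\end{equation}
Under $\mathfrak S_p$, let $|\beta|<m$ and $\bp_\beta>2$. For measurable $S\subset\tO$, the H\"older and Sobolev inequalities give $\|\omega_\beta D^\beta v\|_{L^2(S)}\le C(\int_S\Xi)^{1/2-1/\bp_\beta}\|v\|_{m,\bp}$. Hence there is $\delta>0$ such that, for any field $\xi(x,t)$,
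\begin{equation}\label{e:key}
\int_S\bar b(\xi;v)\le C\Bigl(\int_S\Xi(\xi)\Bigr)^{\delta}\Bigl(\int_{\tO}\Lambda(\xi)^{p-2}|D^mv|^2+\|v\|_{m,\bp}^2\Bigr).
\end{equation}
Here $C$ depends on bounds for $|\xi_\circ|$ and $\int_{\tO}\Xi(\xi)$.

For $u,h\in V$ we have
\begin{equation}\label{e:seg}
\langle\FF'(u+h)-\FF'(u),h\rangle=\int_{\tO}(a+b)(J(u+th);h).
\end{equation}
Indeed, the corresponding identity holds for almost every fixed $x$. The integrand is absolutely integrable by \eqref{e:ell}, \eqref{e:rho}, \eqref{e:key} and H\"older's inequality.

\begin{lemma}\label{l:lsc}
Let $\xi_k\to Ju_0$ a.e.\ on $\tO$ and $v_k\rightharpoonup v$ in $W^{m,\bp}$. Suppose that $\int_{\tO}\Lambda(\xi_k)^{p-2}|D^mv_k|^2$ is bounded and that the functions $\bar b(\xi_k;v_k)$ are equi-integrable. Then $\bar b(Ju_0;v)$ is integrable, and along a subsequence
\[
\int_{\tO}b(\xi_k;v_k)\to\int_\Omega b(Ju_0;v),\qquad\liminf_k\int_{\tO}a(\xi_k;v_k)\ge\int_\Omega a(Ju_0;v).
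\]
\end{lemma}

\begin{proof}
We may assume that $D^\gamma v_k\to D^\gamma v$ a.e.\ for $|\gamma|<m$. By Egorov's theorem there are sets $S_i$ with $|\tO\setminus S_i|\to0$ on which these derivatives, the $\xi_k$ and the $F_{\alpha\beta}(x,\xi_k)$ converge uniformly to bounded limits. On $S_i$ the weights $\Lambda(\xi_k)^{p-2}$ are then bounded below for large $k$, so $D^mv_k\rightharpoonup D^mv$ in $L^2(S_i)$. As a function of $D^mv$, the integrand $b$ is affine, while $a$ and $\bar b$ are convex and nonnegative. So over $S_i$ the integrals of $b$ converge, and those of $a$ and $\bar b$ are lower semicontinuous. Now let $i\to\infty$ and use equi-integrability.
\end{proof}

The next lemma adapts a compactness argument of \cite{CV} to segments.

\begin{lemma}\label{l:blow}
Let $w_k\to u_0$ and $0\ne h_k\to0$ in $V$. Put $\rho_k=\rho(w_k,h_k)$, $v_k=h_k/\rho_k$ and $\xi_k=J(w_k+th_k)$. Suppose that the $\bar b(\xi_k;v_k)$ are equi-integrable and that
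\[
\limsup_k\ \rho_k^{-2}\langle\FF'(w_k+h_k)-\FF'(w_k),h_k\rangle\le0 .
\]
Then a subsequence of $(v_k)$ converges weakly in $W^{m,\bp}$ to some $v\in\HH\setminus\{0\}$ with $q(v)\le0$.
\end{lemma}

\begin{proof}
By \eqref{e:rho}, a subsequence converges weakly to some $v$, and we may assume $\xi_k\to Ju_0$ a.e. By \eqref{e:seg} and Lemma~\ref{l:lsc}, $v\in\HH$ and $q(v)\le0$. Suppose $v=0$. Then $\int b(\xi_k;v_k)\to0$, and hence $\int a(\xi_k;v_k)\to0$. Also $\|v_k\|_{m-1,\bp}\to0$ by Rellich's theorem. By \eqref{e:ell}, this contradicts the normalization of $v_k$.
\end{proof}

Fix linearly independent $\zeta_i\in C_c^\infty(\Omega,\R^N)$ with $\sum\|\zeta_i\|_{C^1}^2<\infty$, such that the map $Gv=(\int\zeta_i\cdot v)_{i\ge1}$ is injective on $L^1$. It is compact from $W^{m,\bp}$ to $\ell^2$.

\begin{lemma}\label{l:spec}
Assume $\mathfrak S_p$, or assume $\FF_p$ and $u_0\in W^{m,\infty}$. Then $\mu^*<\infty$. There are $\theta_1,\dots,\theta_{\mu^*}\in C^1(\overline\Omega,\R^N)$ such that the functionals $\ell_i(v)=\int\theta_i\cdot v$ are linearly independent on $V$, and $q(v)\ge c\|v\|_\HH^2$ for all $v\in\HH$ with $\ell_1(v)=\dots=\ell_{\mu^*}(v)=0$.
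\end{lemma}

\begin{proof}
In both cases \eqref{e:key} holds for $\xi=Ju_0$; in the second case all coefficients are bounded. The space $\HH$ is complete and embeds in $W^{m,\bp}$, and $q$ is bounded on it.

We claim that $q(v)+\lambda|Gv|^2\ge c\|v\|_\HH^2$ for some $\lambda,c>0$. Otherwise there are $v_k$ with $\|v_k\|_\HH=1$ and $q(v_k)+k|Gv_k|^2\le1/k$. Then $Gv_k\to0$, so $v_k\rightharpoonup0$ in $W^{m,\bp}$. Lemma~\ref{l:lsc} and Rellich's theorem give $q(v_k)\to1$ along a subsequence, a contradiction.

Thus $\HH$ is a Hilbert space for $(v,w)_\lambda=q(v,w)+\lambda(Gv,Gw)$. Define a compact self-adjoint operator $T$ by $(Tv,w)_\lambda=(Gv,Gw)$, so that $q(v)=((I-\lambda T)v,v)_\lambda$. Let $e_1,\dots,e_d$ be an eigenbasis for the eigenvalues of $T$ that are at least $1/\lambda$. Then $q\le0$ on their span, and $q$ is coercive on its orthogonal complement. So $d=\mu^*$. The complement is the common kernel of the $\ell_i=(Ge_i,G\,\cdot)$, which are represented by $\theta_i=\sum_j(Ge_i)_j\zeta_j$. The $\ell_i$ are independent on $\HH$, hence on the $W^{m,\bp}$-closure of $V$, hence on $V$.
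\end{proof}

\begin{lemma}\label{l:neg}
For $v\in V\cap W^{m,2}$, the function $u\mapsto\int_\Omega(a+b)(Ju;v)$ is continuous on $V$. If $q$ is negative definite on a finite dimensional subspace $X^-\subset V\cap W^{m,2}$, then {\rm(S$_-$)} holds near $u_0$.
\end{lemma}

\begin{proof}
Let $u_k\to u$ in $V$. The integrands converge in measure, and the $\Xi(Ju_k)$ are equi-integrable. So the integrands are equi-integrable, by H\"older's inequality and, under $\mathfrak S_p$, by \eqref{e:key}. (For $p<2$ the principal coefficients are bounded and $D^mv\in L^2$.) Vitali's theorem gives the continuity. By polarization, these forms are uniformly negative definite on $X^-$ for $u$ near $u_0$. Now use \eqref{e:seg}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Take the $\ell_i$ of Lemma~\ref{l:spec}, and let $X^+$ be their common kernel in $V$. It has codimension $\mu^*$. Let $X^-\subset V\cap W^{m,2}$ be a subspace of dimension $\mu\le\mu^*$ on which $q$ is negative definite. Then $X^-\cap X^+=\{0\}$. Let $Z$ be a complement of $X^+\oplus X^-$. Condition (S$_-$) holds by Lemma~\ref{l:neg}.

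We claim that there is $c>0$ such that, for all $u$ near $u_0$ and all small $h\in X^+$,
\begin{equation}\label{e:pos}
\langle\FF'(u+h)-\FF'(u),h\rangle\ge c\,\rho(u,h)^2 .
\end{equation}
Otherwise there are $w_k\to u_0$ and $0\ne h_k\to0$ in $X^+$ satisfying the inequality in Lemma~\ref{l:blow}. Since $\Xi(\xi_k)$ converges in $L^1(\tO)$, \eqref{e:key} and \eqref{e:rho} show that the $\bar b(\xi_k;v_k)$ are equi-integrable. We obtain $0\ne v\in\HH$ with $q(v)\le0$ and all $\ell_i(v)=0$. This contradicts Lemma~\ref{l:spec}.

By \eqref{e:pos} and \eqref{e:rho}, Theorem~\ref{t:abs}(a) applies to $\FF(u_0+\cdot)$. \qed

\subsection{Proof of Theorem~\ref{t:data} in cases (a) and (b)}

Under $\FF_p$ we do not have \eqref{e:key}. We shall prove \eqref{e:pos} only at points $u$ with $\FF'(u)|_{X^+}=0$, which is all that (S$_+$) requires.

\smallskip\noindent{\bf Step 1.} \emph{$\FF$ is weakly sequentially lower semicontinuous.} Let $h_k\rightharpoonup0$. By Taylor's formula and $a\ge0$,
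\[
\FF(u+h_k)-\FF(u)-\langle\FF'(u),h_k\rangle\ge-\int_{\tO}\bar b(J(u+th_k);h_k).
\]
Each term of the last integral tends to $0$, by H\"older's inequality and Rellich's theorem. Indeed, either $p_{\alpha\beta}<1-1/p_\alpha-1/p_\beta$, or one of $D^\alpha h_k$, $D^\beta h_k$ tends to $0$ uniformly.

\smallskip\noindent{\bf Step 2.} \emph{In the notation of Lemma~\ref{l:blow}, the $\bar b(\xi_k;v_k)$ are equi-integrable for large $k$ if}
\begin{itemize}
\item[(i)] \emph{$(w_k)$ is bounded in $W^{m,\infty}$, or}
\item[(ii)] \emph{we are in case {\rm(a)}, and $\FF'(w_k)$ is represented by a function bounded by $1$.}
\end{itemize}
Put $s_{\alpha\beta}=1-1/p_\alpha-1/p_\beta$. We have $\Xi(\xi_k)\le C\,\Xi(Jw_k)+C(\Xi(Jh_k)-1)$. By H\"older's inequality and \eqref{e:rho}, for $|\alpha|+|\beta|<2m$,
\[
\int_\Omega(\Xi(Jh_k)-1)^{s_{\alpha\beta}}|D^\alpha v_k||D^\beta v_k|\le C\rho_k^{-2}\|h_k\|_{m,p}^{ps_{\alpha\beta}+2}\le C\|h_k\|_{m,p}^{2-p/p_\alpha-p/p_\beta}\to0 .
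\]
It remains to treat the functions $\Xi(Jw_k)^{s_{\alpha\beta}}|D^\alpha v_k||D^\beta v_k|$. In case (i) they are equi-integrable, since $(v_k)$ is bounded in $W^{m,2}$ and precompact in $W^{m-1,2}$.

In case (ii), denote the first derivatives of $F$ by $F_u$ and $F_\eta$, where $\eta$ is the gradient variable. We first note that $(w_k)$ is bounded in some $C^{0,\sigma}(\overline\Omega)$. For $p>n$ this is Morrey's embedding. For $N=1$ and $p\le n$, write $p^*=p_0$. Integrating the bounds in $\FF_p$ and \eqref{e:ell} gives
\[
|F_\eta|\le C\Xi^{1-1/p},\qquad|F_u|\le C\Xi^{\tau},\qquad F_\eta\cdot\eta\ge c|\eta|^p-C(1+|u|)^{\tau'},
\]
with $\tau<1-1/p^*$ and $\tau'<p^*$. For a scalar equation with this structure and a bounded right side, solutions that are bounded in $W_0^{1,p}$ are bounded in some $C^{0,\sigma}(\overline\Omega)$ \cite[Ch.~4, Theorems 7.1 and 1.1]{LU}.

Hence $w_k\to u_0$ uniformly. Put $\Lambda_k=1+|Dw_k|$. Along $w_k$ we have $\Xi\le C\Lambda_k^p$ and
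\[
|F_u|\le C\Lambda_k^p,\qquad|F_\eta|\le C\Lambda_k^{p-1},\qquad F_\eta\cdot Dw_k\ge c\Lambda_k^p-C.
\]
Given a small $\epsilon>0$, choose a smooth $\bar w$ with $\|w_k-\bar w\|_\infty\le\epsilon$ for large $k$. Following an idea of \cite{LU}, test the equation with $(w_k-\bar w)\zeta^2$, where $\zeta\in C_c^\infty(\Omega)$. This gives
\[
c\int\Lambda_k^p\zeta^2\le C\epsilon\int\bigl(\Lambda_k^{p-1}|\zeta||D\zeta|+\Lambda_k^p\zeta^2\bigr)+C_\epsilon\int\Lambda_k^{p-1}\zeta^2 .
\]
By Young's inequality,
\[
\int\Lambda_k^p\zeta^2\le C\epsilon^2\int\Lambda_k^{p-2}|D\zeta|^2+C_\epsilon\int\zeta^2,
\]
and Fatou's lemma extends this to $\zeta\in W_0^{1,p}$. Take $\zeta=(|v_k|-L)_+$ and use \eqref{e:rho}. For measurable $S\subset\Omega$ and large $k$ we get
\[
\int_S\Lambda_k^p|v_k|^2\le2L^2\int_S\Lambda_k^p+C\epsilon^2+C_\epsilon\int(|v_k|-L)_+^2 .
\]
The sequence $(v_k)$ is precompact in $L^2$, and $(\Lambda_k^p)$ converges in $L^1$. Choosing $\epsilon$, then $L$, then $|S|$, we see that the $\Lambda_k^p|v_k|^2$ are equi-integrable. By the Cauchy--Schwarz inequality and \eqref{e:rho}, so are the $\Lambda_k^{p-1}|v_k||Dv_k|$. These two families dominate the remaining functions.

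\smallskip\noindent{\bf Step 3.} \emph{Choice of $X^+$ in case {\rm(a)}.} Suppose first that $u_0\in W^{1,\infty}$, and take $X^+$ as in the proof of Theorem~\ref{t:main}. If $\FF'(w)|_{X^+}=0$, then $\FF'(w)=\sum c_i\theta_i$, and $c_i\to0$ as $w\to u_0$. So Step 2(ii) and Lemmas~\ref{l:blow} and \ref{l:spec} give \eqref{e:pos} at all such $w$ near $u_0$.

For general $u_0$ put $X_d^+=\{v\in V:\int\zeta_i\cdot v=0,\ i\le d\}$. Suppose that for no $d$ does \eqref{e:pos} hold at all $w$ near $u_0$ with $\FF'(w)|_{X_d^+}=0$. Then we can choose $w_d\to u_0$ as in Step 2(ii), and $0\ne h_d\in X_d^+$ tending to $0$, satisfying the inequality in Lemma~\ref{l:blow}. That lemma yields $v\ne0$ with $Gv=0$, which is impossible. So we may take $X^+=X_d^+$ for some $d$.

\smallskip\noindent{\bf Step 4.} \emph{Choice of $X^+$ in case {\rm(b)}.} Take $X^+$ as in the proof of Theorem~\ref{t:main}, and a complement $Y\subset C_c^\infty$. Let $\mathcal Y$ be the Banach space of distributions $\sum_{|\alpha|\le m}D^\alpha f_\alpha$ with $f_\alpha\in C^{0,\sigma}(\overline\Omega)$. The map
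\[
Y\times(X^+\cap C^{m,\sigma}(\overline\Omega))\times\R^{\mu^*}\to\mathcal Y,\qquad(y,v,c)\mapsto\FF'(u_0+y+v)-\sum c_i\theta_i,
\]
is $C^1$. Its derivative in $(v,c)$ at $0$ is bijective. Indeed, by Lemma~\ref{l:spec} and the Lax--Milgram theorem, the linearized problem has a unique solution with $v\in W_0^{m,2}$ and all $\ell_i(v)=0$. By the Schauder theory for strongly elliptic systems with $C^{0,\sigma}$ coefficients and right side in $\mathcal Y$, this $v$ lies in $C^{m,\sigma}(\overline\Omega)$ \cite[Ch.~6]{Mo}.

The implicit function theorem gives solutions $w(y)\in u_0+y+X^+$ of $\FF'(w)|_{X^+}=0$ that depend continuously on $y$ in $C^{m,\sigma}$. By Step 2(i) and Lemmas~\ref{l:blow} and \ref{l:spec}, \eqref{e:pos} holds at the points $w(y)$ for small $y$. Any solution near $u_0$ in $V$ has the form $w(y)+h$ with small $h\in X^+$, and \eqref{e:pos} forces $h=0$. So \eqref{e:pos} holds at all solutions near $u_0$.

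\smallskip\noindent{\bf Step 5.} In both cases (S$_+$) holds, by Step 1 and \eqref{e:rho}. By \eqref{e:pos} at $u_0$, \eqref{e:seg} and Lemma~\ref{l:neg}, we have $q\ge0$ on $X^+$. So every subspace on which $q$ is negative definite meets $X^+$ trivially, and $\mu\le\operatorname{codim}X^+$. Choose $X^-$ and $Z$ as before, and apply Lemma~\ref{l:neg} and Theorem~\ref{t:abs}. If $u_0\in W^{m,\infty}$, then $\dim Z=\mu^*-\mu$ is the nullity. \qed

\section{Counterexamples}\label{s:counter}

\subsection{Proof of Theorem~\ref{t:counter}}

We place energy barriers in small balls where $|D^mu_0|$ is large. There the weight $\Lambda^{p-2}$ is too large for a competitor to get around a barrier. The barrier is nevertheless cheap to reach, because the weight is small just outside the ball. Below, $C$ and $c$ do not depend on $j$, and $e_1$ is the first basis vector of $\R^N$.

\smallskip\noindent{\bf Step 1.} \emph{Parameters.} Let $\alpha=(m-1,0,\dots,0)$. If $n=2$, put $\sigma=1$. If $n\ge3$, choose $\sigma\in(2/n,1-2/p_\alpha)$; this is possible since $p>2$ (take $p_\alpha$ large if $p=n$). Hypothesis $\FF_p$ then allows $|F_{\alpha\alpha}|\le C\Xi^\sigma$.

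Choose pairwise disjoint balls $B(x_{ji},R_j)\subset\Omega$ for $j\ge1$ and $1\le i\le j$. For a small $r_j$, put $E_{ji}=B(x_{ji},r_j)$ and $K_j=(2^{-j}r_j^{-n})^{1/p}$. Take $\phi_{ji}\in C_c^\infty(B(x_{ji},R_j),\R^N)$ equal to $(x-x_{ji})^\alpha e_1/\alpha!$ on $B(x_{ji},2r_j)$, with $\int|D^m\phi_{ji}|^2\le c_j$. For $n\ge3$, a cutoff at scale $r_j$ gives $c_j=Cr_j^{n-2}$. For $n=2$, a logarithmic cutoff gives $c_j=C/\log(R_j/r_j)$.

Put $L_j=K_j^p$ if $n=2$. If $n\ge3$, put $L_j=r_j^{-2-\delta}$, where $0<\delta<\min\{n\sigma-2,\,n(p-2)/p\}$. For $r_j$ small enough,
\begin{equation}\label{e:par}
K_j\ge4,\qquad L_j\le K_j^{p\sigma},\qquad c_j\le j^{-3}L_jr_j^n,\qquad L_jr_j^2K_j^{2-p}\le j^{-3}.
\end{equation}
Finally choose $0<t_j\le\min\{r_j,1\}$ so small that $L_jt_j\le\epsilon_0$, $2t_j\|D^m\phi_{ji}\|_\infty\le1$ and $t_j\sum_i\|\phi_{ji}\|_{m,p}\le1/j$. The constant $\epsilon_0$ is fixed in the next step.

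\smallskip\noindent{\bf Step 2.} \emph{The integrand.} Let $U\in C_c^\infty(B(0,2))$ equal $x_1^m/m!$ on $B(0,1)$, and put
\[
u_0(x)=\sum_{j,i}K_jr_j^m\,U\bigl((x-x_{ji})/r_j\bigr)e_1 .
\]
Then $u_0\in W_0^{m,p}$, since $\sum jK_j^pr_j^n=\sum j2^{-j}<\infty$. Also $|D^mu_0|=K_j$ on $E_{ji}$.

Let $\psi$ and $\chi$ be smooth functions with values in $[0,1]$. The function $\psi$ has compact support in $(0,2)$ and equals $1$ on $[\frac12,\frac32]$. The function $\chi$ has compact support in the ball of radius $2$ and equals $1$ on the unit ball. With $A(\eta)=(1+|\eta|^2)^{p/2}$, put
\begin{align*}
W(x,\xi)&=\sum_{j,i}1_{E_{ji}}(x)\,L_jt_j^2\,\psi\Bigl(\frac{(\xi_\alpha-D^\alpha u_0(x))\cdot e_1}{t_j}\Bigr)\chi\bigl(\xi^m-D^mu_0(x)\bigr),\\
F(x,\xi)&=A(\xi^m)-A'(D^mu_0(x))\cdot\xi^m+W(x,\xi).
\end{align*}
Here $A'(D^mu_0)\in L^{p'}$, and $W$ vanishes near $\xi=0$. On the support of the $(j,i)$ term we have $|\xi^m|\ge K_j/2$, so $|W_{\alpha\alpha}|\le CL_j\le C\Xi^\sigma$. All other second derivatives of $W$ are bounded by $C\epsilon_0$. So $F$ satisfies $\FF_p$ if $\epsilon_0$ is small.

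We have $\FF(u_0+v)-\FF(u_0)=\int_\Omega\mathcal E(v)$, where
\begin{equation}\label{e:E}
\begin{aligned}
\mathcal E(v)&=A(D^mu_0+D^mv)-A(D^mu_0)-A'(D^mu_0)\cdot D^mv+W(x,J(u_0+v))\\
&\ge c\,(1+|D^mu_0|)^{p-2}|D^mv|^2+W(x,J(u_0+v)).
\end{aligned}
\end{equation}
So $u_0$ is a strict global minimizer. Since $W(x,\cdot)$ vanishes near $Ju_0(x)$, we have $q(v)=\int A''(D^mu_0)D^mv\cdot D^mv$. This proves (i).

\smallskip\noindent{\bf Step 3.} \emph{An upper bound.} Fix $j$ and put $b_j=L_jt_j^2|E_{j1}|$. For $s\in[0,2]^j$ let $v_s=t_j\sum_is_i\phi_{ji}$, so that $\|v_s\|_{m,p}\le2/j$. We have $|D^mv_s|\le1$, and $D^mu_0=0$ wherever $D^mv_s\ne0$. By \eqref{e:par},
\[
\int_\Omega\mathcal E(v_s)\le Cjt_j^2c_j+b_j\sum_i\psi(s_i)\le(j-1+Cj^{-2})\,b_j\qquad\text{for }s\in\partial[0,2]^j .
\]

\noindent{\bf Step 4.} \emph{A lower bound.} Let $\ell_i(v)$ be the mean of $t_j^{-1}D^\alpha v\cdot e_1$ over $E=E_{ji}$. Thus $\ell_i(v_s)=s_i$. We claim that
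\[
\ell_i(v)=1\quad\Longrightarrow\quad\int_E\mathcal E(v)\ge(1-Cj^{-3})b_j .
\]
We may assume $\int_E\mathcal E(v)\le b_j$. Then \eqref{e:E} and \eqref{e:par} give
\[
\int_E|D^mv|^2\le CK_j^{2-p}b_j\le Cj^{-3}t_j^2r_j^{-2}|E| .
\]
By the Poincar\'e and Chebyshev inequalities, and since $t_j\le r_j$, the subset of $E$ where $|D^\alpha v\cdot e_1-t_j|>t_j/2$ or $|D^mv|>1$ has measure at most $Cj^{-3}|E|$. On the rest of $E$ we have $W=L_jt_j^2$. The claim follows. Since $\mathcal E\ge0$, we get
\[
\int_\Omega\mathcal E(v)\ge(j-Cj^{-2})b_j\qquad\text{whenever }\ell_1(v)=\dots=\ell_j(v)=1 .
\]

\noindent{\bf Step 5.} \emph{Linking.} Let $j$ be large and $\lambda_j=\FF(u_0)+(j-\frac12)b_j$. By Step 3, the sphere $S_j=\{u_0+v_s:s\in\partial[0,2]^j\}$ lies in $\{\FF<\lambda_j\}$. By Step 4, the map $u\mapsto(\ell_i(u-u_0))_{i\le j}$ sends $\{\FF<\lambda_j\}$ into $\R^j\setminus\{(1,\dots,1)\}$. It sends $S_j$ homeomorphically onto $\partial[0,2]^j$. Since $S_j$ shrinks to $u_0$, every neighborhood $\mathcal U$ of $u_0$ satisfies
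\[
H_{j-1}(\mathcal U\cap\{\FF<\lambda_j\})\ne0\qquad\text{for all large }j.
\]
Suppose that $\Phi$ is as in (ii), and let $\mathcal U$ be the image of a product of small balls. Shrinking $e$ to $0$ deforms $\mathcal U\cap\{\FF<\lambda_j\}$ onto a copy of the open set $\{g<\lambda_j\}\subset\R^d$. This set has no homology in degrees above $d$, a contradiction. \qed

\begin{remark}[Optimality of $\mathfrak S_p$]\label{r:sharp}
Let $p\ge2$ and $|\alpha|=m-k<m$. Hypothesis $\mathfrak S_p$ allows $|F_{\alpha\alpha}|\le C\Xi^\sigma$ with $\sigma=\min\{2k/n,1\}$ if $2k\ne n$, and with any $\sigma<1$ if $2k=n$. Theorem~\ref{t:main} fails for every other, larger, $\sigma$.

To see this, repeat Steps 1--3 with this $\alpha$, with $L_j=K_j^{p\sigma}$, and with $-W$ in place of $W$. Use a cutoff at scale $r_j$, a logarithmic cutoff, or a cutoff at scale $R_j$, according as $2k<n$, $2k=n$ or $2k>n$. In each case $c_j/(L_jr_j^n)\to0$ as $r_j\to0$; the last inequality in \eqref{e:par} is not needed. Then $u_0$ is a critical point with $\mu^*=0$, but $\FF(u_0+t_j\phi_{j1})<\FF(u_0)$ for large $j$. So $u_0$ is not a local minimizer.
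\end{remark}

\subsection{Proof of the last assertion of Theorem~\ref{t:data}}

We modify an unbounded solution of De Giorgi's type \cite{DG} so that its gradient vanishes to high order at points tending to the singularity. Let $\Omega=B(0,2)$ and $p^*=np/(n-p)$. Components beyond the $n$th are taken to be zero. Since $(p^*-2)(n-p)/p=n+2-2n/p>2$, we can choose $0<\gamma<(n-p)/p$, $0<\sigma<1-2/p^*$ and $d>0$ with
\begin{equation}\label{e:gam}
\gamma p^*\sigma>2+2(\gamma+1)/d .
\end{equation}

\noindent{\bf Step 1.} \emph{A singular pair.} With $e=x/|x|$ and $\Pi=I-e\otimes e$, we have
\begin{equation}\label{e:div}
\operatorname{div}\bigl(|x|^{-s}(k_1\Pi+k_2\,e\otimes e)\bigr)=|x|^{-s-1}\bigl((n-1-s)k_2-(n-1)k_1\bigr)e .
\end{equation}
Put $s=(\gamma+1)(p-1)$, so that $s<n-1$. Let
\[
u=|x|^{-\gamma}e,\qquad T=|x|^{-s}\bigl((n-1-s)\Pi+(n-1)e\otimes e\bigr).
\]
Then $\operatorname{div}T=0$ and $T\cdot Du=(n-1)(n-p(\gamma+1))|x|^{-p(\gamma+1)}>0$.

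\smallskip\noindent{\bf Step 2.} \emph{Creating zeros of $Du$.} Fix $x_0$ with $\frac12<|x_0|<1$, and put $y=x-x_0$. Near $x_0$ write $T_{ia}=\sum_b\partial_b\Psi_{iab}$, with $\Psi$ skew in $a,b$ and
\[
\Psi=\Psi[T(x_0)]+O(|y|^2),\qquad\Psi[\Sigma]_{iab}:=(\Sigma_{ia}y_b-\Sigma_{ib}y_a)/(n-1).
\]
Modifying $\Psi$ keeps $T$ divergence free. We make three modifications in successively smaller balls around $x_0$.

First, cut off the quadratic remainders of $u$ and $\Psi$ at a small scale. This changes $(Du,T)$ only slightly, and makes it constant near $x_0$.

Second, join this constant pair to $(I,I)$ by a smooth path $(M(\cdot),\Sigma(\cdot))$ in the connected open set $\{M\cdot\Sigma>0\}$. Use
\[
u=u(x_0)+M(\epsilon\log|y|)\,y,\qquad\Psi=\Psi[\Sigma(\epsilon\log|y|)],
\]
with the path constant outside a bounded parameter interval. Then $(Du,T)=(M,\Sigma)+O(\epsilon)$, so $T\cdot Du$ remains positive for small $\epsilon$. Now $(Du,T)=(I,I)$ on a ball $|y|\le\delta$.

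Third, on that ball replace the pair by
\[
u=u(x_0)+(|y|/\delta)^dy,\qquad T=(|y|/\delta)^{d(p-1)}\Bigl(\hat y\otimes\hat y+\Bigl(1+\frac{d(p-1)}{n-1}\Bigr)(I-\hat y\otimes\hat y)\Bigr),
\]
where $\hat y=y/|y|$. By \eqref{e:div}, and since $T\hat y$ is continuous across $|y|=\delta$, the field $T$ is still divergence free.

Copy these modifications to all points $x_j=2^{-j}x_0$ by the scaling $u(x/2)=2^\gamma u(x)$, $T(x/2)=2^sT(x)$. We obtain $u\in W^{1,p}(\Omega)$ and $T\in L^{p'}(\Omega)$ with
\[
\operatorname{div}T=0\ \text{ in }\Omega,\qquad|T|\le C|Du|^{p-1},\qquad T\cdot Du\ge c|Du|^p .
\]
(The origin is removable for $\operatorname{div}T$ because $s<n-1$.) Put $r_j=2^{-j(1+(\gamma+1)/d)}$. For large $j$ we have $|Du|\le C$ and $|u|\asymp2^{j\gamma}$ on $B(x_j,2r_j)$. Let $u_0$ be $u$ times a function in $C_c^\infty(\Omega)$ that equals $1$ on $B(0,1)$.

\smallskip\noindent{\bf Step 3.} \emph{The integrand.} At points of $B(0,1)$ where $\eta_0=Du_0(x)$ has $|\eta_0|\ge1$, let $\tau>0$ be the solution of $\tau=p(1+T\cdot\eta_0/\tau)^{p/2-1}$. Then $\tau\asymp|\eta_0|^{p-2}$. Put
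\[
S(x)=\frac{T\otimes T}{\tau\,T\cdot\eta_0}+I-\frac{\eta_0\otimes\eta_0}{|\eta_0|^2},
\]
and put $S(x)=I$ at all other points. The operators $S(x)$ are uniformly bounded and uniformly positive definite. Let $A(x,\eta)=(1+\eta\cdot S(x)\eta)^{p/2}$. Then $h:=A_\eta(x,Du_0)-T$ vanishes at points of the first kind, and is bounded at the others.

Let $L_j=2^{j\gamma p^*\sigma}$. Choose $0<t_j\le r_j$ such that $L_jt_j^2r_j^n$ has one value $b_k$ for all $j$ with $2^k\le j<2^{k+1}$. Take $0\le\psi\in C_c^\infty(\R\setminus\{0\})$ with $\psi(\pm1)=1$, and $\chi$ as before. For a large $j_0$, put
\[
F(x,w,\eta)=A(x,\eta)-h\cdot\eta-\sum_{j\ge j_0}1_{B(x_j,r_j)}L_jt_j^2\,\psi\Bigl(\frac{(w-u_0)\cdot e_1}{t_j}\Bigr)\chi(w-u_0).
\]
Then $|F_{ww}|\le C|w|^{p^*\sigma}$, so $\FF_p$ holds, and the data $F_\alpha(\cdot,0)$ are bounded. The last sum vanishes near $w=u_0(x)$. Hence $u_0$ is a critical point and $\mu=0$.

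\smallskip\noindent{\bf Step 4.} Let $\phi_j\in C_c^\infty(B(x_j,2r_j),\R^N)$ equal $e_1$ on $B(x_j,r_j)$, with $|D\phi_j|\le C/r_j$. Consider
\[
v=\sum_{2^k\le j<2^{k+1}}s_jt_j\phi_j,\qquad\max_j|s_j|=1 .
\]
These $v$ tend to $0$ in $V$ uniformly as $k\to\infty$. By \eqref{e:gam}, $L_jr_j^2$ grows geometrically. So for large $k$,
\[
\FF(u_0+v)-\FF(u_0)\le b_k\Bigl(C\sum_{j\ge2^k}(L_jr_j^2)^{-1}-c\Bigr)<0 .
\]
Every subspace of finite codimension contains such a $v$ for all large $k$. But a splitting with $X^-=\{0\}$ and $\dim Z<\infty$ would make $u_0$ a local minimizer on $u_0+X^+$. \qed

\section{Concluding remarks}

Three questions are not settled here.
\begin{enumerate}
\item Let $p>2$, and assume $\FF_p$ with bounded data. Theorem~\ref{t:data} does not decide whether $\FF$ splits at nonsmooth critical points when $m\ge2$ and $n\ge2$. The same is true for $m=1$ and $N\ge2$, when $p=n$, or when $p<n$ and $N<n$.
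\item We do not claim that the critical points in our counterexamples are isolated. We do not know whether an isolated critical point always has a finite dimensional topological model under $\FF_p$.
\item Remark~\ref{r:sharp} concerns the diagonal exponents for $p\ge2$. We have not proved that the mixed bounds in $\mathfrak S_p$, or the bounds for $p<2$, are optimal.
\end{enumerate}

\end{document}
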